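\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\baire}{\omega^\omega}
\newcommand{\ros}{\mathfrak{ros}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\unb}{\mathfrak{b}}
\newcommand{\rea}{\mathfrak{r}}
\newcommand{\smix}{\mathfrak{s}_{\mathrm{mix}}}
\newcommand{\sub}{\subseteq}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
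\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\bS}{\bar{\mathcal{S}}}
\newcommand{\bT}{\bar{\mathcal{T}}}

\title[Rosenthal numbers of compact classes]{On Rosenthal numbers of compact classes of functions and of reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a property $\varphi$ of functions on $\omega$, let $\ros_\varphi$ be the least size of a family of infinite sets such that every function $f$ with property $\varphi$ and no fixed points has $f[A]\cap A$ finite for some member $A$. Mart\'inez-Celis and \.Zuchowski gave bounds for this cardinal in the case of injective functions. We prove that $\ros_\varphi=\covM$ for every class which contains the injections and whose fibers range over compact families of finite sets. Neither the size of the fibers nor the rank of the families is restricted. The upper bound extends to $\sigma$-compact sets of matrices. It follows that the Rosenthal number of a reflexive space with an unconditional basis is at most $\covM$. We also compute this number for all spaces with a subsymmetric basis, which answers a question of Koszmider and Mart\'inez-Celis about $\ell_2$. The dual equality $\Delta_\varphi=\nonM$ is proved for ranks bounded below $\omega^\omega$, and for all ranks under an additional hypothesis.
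\end{abstract}

\maketitle

\section{Introduction}

An infinite set $A\sub\omega$ is called \emph{*-free} for a function $f\colon\omega\to\omega$ if $f[A]\cap A$ is finite. Such sets arise from Rosenthal's lemma on sequences of measures, restricted to matrices of zeros and ones (see \cite{KM}). The following cardinals, introduced by Mart\'inez-Celis and \.Zuchowski in \cite{MZ}, measure how hard it is to find them.

\begin{definition}
For a property $\varphi$, let $\square_\varphi$ be the set of functions in $\baire$ which satisfy $\varphi$ and have no fixed points. Put
\begin{align*}
\ros_\varphi&=\min\{|\AAA| : \AAA\sub[\omega]^\omega \text{ and } \forall f\in\square_\varphi\ \exists A\in\AAA\ (A\text{ is *-free for }f)\},\\
\Delta_\varphi&=\min\{|\FF| : \FF\sub\square_\varphi \text{ and no } A\in[\omega]^\omega \text{ is *-free for all } f\in\FF\}.
\end{align*}
\end{definition}

Koszmider and Mart\'inez-Celis \cite{KM} showed that the first cardinal equals $\rea$ for arbitrary functions, and that $\ros_{\text{Fin-1}}=\min\{\dom,\rea\}$ for finite-to-one functions. For injective functions, the cardinals $\Delta_{\text{1-1}}$ and $\ros_{\text{1-1}}$ coincide with the invariants $\Delta$ and $\widehat\Delta$ which Banakh \cite{Banakh} met in large-scale topology. This identification comes from \cite{MZ}, whose main theorem is the following. Here $\widehat{\mathfrak e_g}$ is the eventually different number of the compact space $\prod_n g(n)$.

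\begin{theorem}[Mart\'inez-Celis, \.Zuchowski]
$\covM\leq\ros_{\text{1-1}}\leq\min\{\dom,\rea,\min_g\widehat{\mathfrak e_g}\}$, and consistently $\ros_{\text{1-1}}<\min\{\dom,\rea,\nonN\}$.
\end{theorem}

The aim of this paper is to show that the lower bound is attained by much larger classes of functions, and that the reason is compactness. A family of finite subsets of $\omega$ is \emph{compact} if it is closed in $\PP(\omega)\cong2^\omega$. The sets of size at most $r$ form a compact family, but so does the Schreier family $\{s:|s|\leq\min s\}$, and there are compact families of arbitrarily large countable rank.

\begin{definition}\label{compactproperty}
A property $\varphi$ is \emph{compact} if the members of $\square_\varphi$ are finite-to-one and there are compact families $\SSS_n$ of finite sets such that every $f\in\square_\varphi$ satisfies $f^{-1}(n)\in\SSS_n$ for almost all $n$.
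\end{definition}

Equivalently, $\square_\varphi$ is contained in an $F_\sigma$ subset of $\PP(\omega\times\omega)$ which consists of finite-to-one partial functions (Proposition \ref{fsigma}). Our main result is a theorem of ZFC.

\begin{theoreml}\label{thmA}
If $\varphi$ is compact, then $\ros_\varphi\leq\covM$. If in addition every strictly increasing function satisfies $\varphi$, then $\ros_\varphi=\covM$.
\end{theoreml}

The class $F_\sigma$ cannot be replaced by $F_{\sigma\delta}$, since the finite-to-one partial functions form an $F_{\sigma\delta}$ set and consistently $\covM<\ros_{\text{Fin-1}}$.

The upper bound holds more generally for every $\sigma$-compact set of matrices whose rows and columns tend to zero (Theorem \ref{matrices}). This applies to operators. Let $X$ be a Banach space with a fixed normalized unconditional basis, and let $P_A$ be the coordinate projection given by $A\sub\omega$. Following \cite{KM}, where $c_0$ and $\ell_p$ are considered, let $\ros(X)$ be the least size of a family $\AAA\sub[\omega]^\omega$ such that for every bounded operator $T$ on $X$ with zero diagonal and every $\varepsilon>0$ there is $A\in\AAA$ with $\|P_ATP_A\|\leq\varepsilon\|T\|$. It is proved in \cite{KM} that $\ros(\ell_1)=\rea$ and $\ros(c_0)=\min\{\dom,\rea\}$. It is also observed there that the solution of the Kadison--Singer problem gives $\ros(\ell_2)\leq\rea$, and \cite[Question 2]{KM} asks for the value of $\ros(\ell_2)$.

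\begin{theoreml}\label{thmB}
Let $X$ be a Banach space with a normalized unconditional basis $(e_n)$.
\begin{enumerate}
\item If no subsequence of $(e_n)$ is equivalent to the unit vector basis of $c_0$ or $\ell_1$, in particular if $X$ is reflexive, then $\ros(X)\leq\covM$.
\item If $(e_n)$ is subsymmetric, then
\[
\ros(X)=\begin{cases}
\rea & \text{if $(e_n)$ is equivalent to the basis of $\ell_1$},\\
\min\{\dom,\rea\} & \text{if $(e_n)$ is equivalent to the basis of $c_0$},\\
\covM & \text{otherwise}.
\end{cases}
\]
\end{enumerate}
In particular, $\ros(\ell_p)=\covM$ for $1<p<\infty$. Tsirelson's space also has Rosenthal number $\covM$.
\end{theoreml}

The proof of Theorem \ref{thmA} dualizes only in part, and we do not obtain $\Delta_\varphi=\nonM$ in ZFC for all compact $\varphi$. What we can prove is the following. Ranks are defined in Section 2, and the mixing number $\smix\leq\nonM$ is recalled in Section 3.

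\begin{theoreml}\label{thmC}
Let $\varphi$ be a compact property satisfied by all strictly increasing functions. Then $\Delta_\varphi=\nonM$ in each of the following cases:
\begin{enumerate}
\item for some $k\in\omega$, the families $\SSS_n$ can be chosen with rank less than the ordinal $\omega^k$;
\item $\smix<\nonM<\aleph_\omega$.
\end{enumerate}
\end{theoreml}

When the families $\SSS_n$ have finite rank, Theorems \ref{thmA} and \ref{thmC} need only a greedy construction and the characterizations of $\covM$ and $\nonM$ by Bartoszy\'nski \cite{Bar} and Miller \cite{Miller}. This easy case contains the injective and the increasing functions of \cite[Questions 3 and 4]{MZ}. It is close in spirit to Palumbo's characterizations of these two cardinals by polychromatic Ramsey theory \cite{Palumbo}. The main work of the paper concerns infinite ranks, where the sets to be avoided have unbounded size. We show that the classical slalom characterization of $\covM$ remains true when the bound on the width is replaced by compactness (Theorem \ref{evasion}).

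The paper is organized as follows. Section 2 introduces ranks and slaloms with values in compact families. Section 3 contains the new characterization of $\covM$, and Section 4 its partial dual. Theorems \ref{thmA} and \ref{thmC} are deduced in Section 5, and Theorem \ref{thmB} in Section 6. Section 7 shows that the compactness assumptions cannot be dropped.

For cardinal invariants we refer to \cite{BJ} and \cite{Blass}, and for Banach spaces to \cite{LT}. A natural number is identified with the set of its predecessors, and ``almost all'' means ``all but finitely many''.

\section{Compact families and slaloms.}

From now on, all our families of finite sets are assumed to contain $\emptyset$. The following version of the usual tree rank is convenient for our purposes.

\begin{definition}
A \emph{countdown} for a family $\SSS\sub[\omega]^{<\omega}$ is a system $(h_s)_{s\in\SSS}$ of non-increasing functions from $\omega$ to the ordinals such that
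\begin{enumerate}
\item $h_s(k+1)<h_s(k)$ whenever $k\in s$,
\item the set $\{h_s(k):s\in\SSS\}$ is finite for every $k$.
\end{enumerate}
The \emph{rank} of $\SSS$ is the least $\gamma$ such that $\SSS$ has a countdown with all values at most $\gamma$.
\end{definition}

A family has rank at most $r\in\omega$ if and only if its members have size at most $r$; for one direction take $h_s(k)=r-|s\cap k|$. The Schreier family has rank $\omega$: put $h_s(k)=\omega$ if $s\cap k=\emptyset$, and $h_s(k)=\min s-|s\cap k|$ otherwise. We write $\SSS\vee\TT=\{s\cup t:s\in\SSS,\ t\in\TT\}$.

\begin{lemma}\label{ranks}
Every compact family of finite sets has countable rank. If $\SSS$ and $\TT$ are compact, then so is $\SSS\vee\TT$. If both have rank less than $\omega^k$, then so does $\SSS\vee\TT$.
\end{lemma}
\begin{proof}
Let $\SSS$ be compact, and order the set $\{s\cap n:s\in\SSS,\ n\in\omega\}$ by end-extension. The union of an infinite branch of this tree would be an infinite set in the closure of $\SSS$. Hence the tree is well-founded, and its rank function $\rho$ has countable values. The functions $h_s(n)=\rho(s\cap n)$ form a countdown.

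The family $\SSS\vee\TT$ is a continuous image of $\SSS\times\TT$. To get a countdown for it, fix a decomposition $u=s\cup t$ of each member and let $h_u(n)$ be the natural sum of $h_s(n)$ and $h_t(n)$. The natural sum is strictly increasing in each argument, and the ordinals below $\omega^k$ are closed under it.
\end{proof}

\begin{definition}
Let $\bS=(\SSS_j)_{j\in\omega}$ be a sequence of families of finite sets. An \emph{$\bS$-slalom} is an element $F$ of $\prod_j\SSS_j$. A function $x\in\baire$ \emph{evades} $F$ if $x(j)\notin F(j)$ for almost all $j$.

We denote by $\dom(\bS)$ the least size of a set of functions such that every $\bS$-slalom is evaded by one of them. We denote by $\unb(\bS)$ the least size of a set of $\bS$-slaloms which are not all evaded by a single function, and we put $\unb(\bS)=\infty$ if there is no such set.
\end{definition}

The same terminology will be used for any countably infinite index set $J$. A slalom has \emph{width} $w\colon J\to\omega\setminus\{0\}$ if $|F(j)|\leq w(j)$ for all $j$. The next lemma is classical.

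\begin{lemma}[Bartoszy\'nski, Miller]\label{width}
Fix $w\colon J\to\omega\setminus\{0\}$.
\begin{enumerate}
\item There is $\YY\sub\omega^J$ of size $\covM$ such that every slalom of width $w$ is evaded by a member of $\YY$.
\item Any fewer than $\nonM$ slaloms of width $w$ are evaded by a single function.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w=1$ these are the characterizations of $\covM$ and $\nonM$ by eventually different functions (\cite{Bar}, \cite{Miller}; see \cite[Section 2.4]{BJ}). In general, identify the $j$-th copy of $\omega$ with the set of sequences of length $w(j)$. Write $F(j)\sub\{u^j_i:i<w(j)\}$ and put $\phi_F(j,i)=u^j_i(i)$ for $i<w(j)$. If $z$ is eventually different from $\phi_F$, then the function $j\mapsto(z(j,i))_{i<w(j)}$ evades $F$.
\end{proof}

Throughout Sections 2--4, the letter $g$ stands for a function in $\baire$ with $g(p)\geq p$ for all $p$. An interval partition $(I_k)_{k\in\omega}$ of $\omega$, enumerated increasingly, \emph{captures} $g$ if infinitely many $I_k$ contain an interval of the form $[p,g(p)]$. We need a standard variant of \cite[Theorem 2.10]{Blass}.

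\begin{lemma}\label{capture}
Any fewer than $\dom$ functions are captured by a single interval partition. There is a set of $\unb$ interval partitions such that every function is captured by one of them.
\end{lemma}
\begin{proof}
It suffices to consider non-decreasing $g$. Given an increasing $u\in\baire$ with $u(n)>n$, put $i_0=0$, $i_{k+1}=u(i_k)$ and $I_k=[i_k,i_{k+1})$. Suppose that $n\in I_k$ and $u(n)>g(g(n))$. If $g(n)<i_{k+1}$, then $[n,g(n)]\sub I_k$. Otherwise $g(i_{k+1})\leq g(g(n))<u(n)\leq i_{k+2}$, so $[i_{k+1},g(i_{k+1})]\sub I_{k+1}$. Thus the partition captures $g$ whenever $u\not\leq^*g\circ g$, and both statements follow.
\end{proof}

We can now give the first bounds. Pairing a reaping family of size less than $\dom$ with a fast interval partition is a familiar device; compare \cite{Aubrey}.

\begin{proposition}\label{mindr}
If all $\SSS_j$ are compact, then $\dom(\bS)\leq\min\{\dom,\rea\}$ and $\unb(\bS)\geq\unb$.
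\end{proposition}
\begin{proof}
If $F(j)\sub x(j)$ for almost all $j$, then $x$ evades $F$. This shows that $\dom(\bS)\leq\dom$ and $\unb(\bS)\geq\unb$. It remains to prove $\dom(\bS)\leq\rea$ under the assumption $\rea<\dom$.

Let $\RR$ be a reaping family of size $\rea$. For $R\in\RR$ and $p\in\omega$, choose $g_R(p)\geq p$ such that $R\cap[p,g_R(p)]$ is not contained in any member of $\SSS_0\vee\dots\vee\SSS_p$. This is possible, since otherwise, by compactness, the infinite set $R\setminus p$ would be contained in a member of that family. Let $(I_k)$ capture all the functions $g_R$, and let $x_R(j)$ be the least element of $R\cap\bigcup_{k\geq j}I_k$.

Given an $\bS$-slalom $F$, put
\[
Z=\bigcup_{k\in\omega}\Big(I_k\cap\bigcup_{j\leq k}F(j)\Big).
\]
If $[p,g_R(p)]\sub I_k$, then $k\leq p$, and so $R\cap I_k\not\sub Z$. Hence no member of $\RR$ is almost contained in $Z$. As $\RR$ is reaping, $R\cap Z$ is finite for some $R\in\RR$. Now $x_R(j)\in F(j)$ implies $x_R(j)\in R\cap Z$, and $x_R(j)\geq j$. Therefore $x_R$ evades $F$.
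\end{proof}

\section{$\dom(\bS)$ and $\covM$.}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{evasion}
If all $\SSS_j$ are compact families of finite sets, then $\dom(\bS)\leq\covM$.
\end{theorem}

If all $\SSS_j$ contain the singletons, then equality holds, by the characterization of $\covM$ through eventually different functions.

Let us describe the idea. To find a point outside a set $s$, we first look for an interval which does not contain $\min s$. Then either $s$ misses the interval, or the countdown of $s$ has dropped before the interval begins, and we may continue inside it by induction. We will label intervals by natural numbers, so that choosing an interval amounts to avoiding one label. The difficulty is that the chosen interval must be long enough for all the later steps. This leads to the next definition.

\begin{definition}
A function $\pi\in\baire$ \emph{fits} $g$ if for every $v\in\omega$ there are infinitely many $p$ such that $\pi$ has the constant value $v$ on $[p,g(p)]$.
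\end{definition}

Say that $c\in\baire$ \emph{mixes} a set $W\sub\omega$ if $W\cap c^{-1}(v)$ is infinite for every $v$. The cardinal $\smix$ of Farkas, Khomskii and Vidny\'anszky \cite{FKV} is the least size of a family of functions such that every infinite set is mixed by one of them. On the other hand, any fewer than $\rea$ infinite sets $W_\xi$ are mixed by a single function, a fact which is also central in \cite{KM}. Indeed, choose recursively a set $Z_v$ which splits all the sets $W_\xi\setminus\bigcup_{i<v}Z_i$, and let $c(k)$ be the least $v$ with $k\in Z_v$, or $0$ if there is none.

\begin{lemma}\label{fit}
\begin{enumerate}
\item Any fewer than $\min\{\dom,\rea\}$ functions are fitted by a single $\pi$.
\item There is $\Phi\sub\baire$ of size at most $\max\{\unb,\smix\}$ such that every $g$ is fitted by a member of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(I_k)$ captures $g$, and let $W$ be the infinite set of those $k$ for which $I_k$ contains some $[p,g(p)]$. If $c$ mixes $W$, then the function equal to $c(k)$ on each $I_k$ fits $g$. Both statements now follow from Lemma \ref{capture} and the preceding paragraph.
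\end{proof}

We will use countably many functions $\pi$, and we need to handle all of them with a single slalom of fixed width. Call $D$ a \emph{list} if it assigns to each $q\in\omega$ a finite set $D(q)\sub\baire$ so that
\[
|D(q)|\leq q+1\quad\text{and}\quad\lim_{q\to\infty}\frac{|D(q)|}{q+1}=0.
\]
Write $D\sub^*D'$ if $D(q)\sub D'(q)$ for almost all $q$. For $\pi\in\baire$, the constant function with value $\{\pi\}$ is a list, which we denote by $D^\pi$.

\begin{lemma}\label{directed}
Every countable set of lists has an upper bound with respect to $\sub^*$.
\end{lemma}
\begin{proof}
Given lists $D_0,D_1,\dots$, choose $t_0<t_1<\cdots$ such that $\sum_{l\leq i}|D_l(q)|\leq(q+1)/(i+1)$ for all $q\geq t_i$. Put $D(q)=\bigcup_{l\leq i}D_l(q)$ for $t_i\leq q<t_{i+1}$, and $D(q)=\emptyset$ for $q<t_0$.
\end{proof}

For the rest of the section fix a sequence $\bS$ of compact families. By Lemma \ref{ranks}, there are countdowns $(h^j_s)_{s\in\SSS_j}$ whose values are all bounded by one countable ordinal $\alpha$. For an $\bS$-slalom $F$ we write $h^j_F$ instead of $h^j_{F(j)}$. For $0<\gamma\leq\alpha$ and $p\in\omega$, let $\gamma[p]$ be the largest ordinal less than $\gamma$ in the finite set
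\[
\{0\}\cup\{h^j_s(p):j\leq p,\ s\in\SSS_j\}.
\]
Thus $\gamma[p]<\gamma$, and
\begin{equation}\label{fundamental}
\text{if } j\leq p \text{ and } h^j_F(p)<\gamma, \text{ then } h^j_F(p)\leq\gamma[p].
\end{equation}
With a list $D$ and an $\bS$-slalom $F$ we associate the slalom
\[
S_{D,F}(q)=\big\{\pi\big(\min(F(j)\setminus q)\big):\pi\in D(q),\ j\leq q,\ F(j)\setminus q\neq\emptyset\big\}.
\]
It has width $(q+1)^2$, regardless of $D$ and $F$.

\begin{definition}\label{safe}
Let $y\in\baire$, let $D$ be a list, and let $\gamma\leq\alpha$ and $p\in\omega$. A number $a\geq p$ is \emph{$(\gamma,p)$-safe for $y$ and $D$} if $a\notin F(j)$ for every $\bS$-slalom $F$ and every $j$ such that
\begin{enumerate}
\item[(i)] $y(q)\notin S_{D,F}(q)$ for all $q\geq p$,
\item[(ii)] $j\leq p$ and $h^j_F(p)\leq\gamma$.
\end{enumerate}
The list $D$ is \emph{$\gamma$-adequate for $y$} if for every $p$ there is a $(\gamma,p)$-safe number for $y$ and $D$.
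\end{definition}

\begin{lemma}\label{basic}
Let $y\in\baire$.
\begin{enumerate}
\item Every list is $0$-adequate for $y$.
\item Suppose that $p\leq p'$ and that $D(q)\sub D'(q)$ for all $q\geq p'$. If $a$ is $(\gamma,p')$-safe for $y$ and $D$, then it is $(\gamma,p)$-safe for $y$ and $D'$. In particular, if $D$ is $\gamma$-adequate for $y$ and $D\sub^*D'$, then so is $D'$.
\item If $D$ is $\alpha$-adequate for $y$, then there is $x\in\baire$ which evades every $\bS$-slalom $F$ such that $y$ evades $S_{D,F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $h^j_F(p)=0$, then $F(j)\sub p$. So $p$ is $(0,p)$-safe.

(2) We have $S_{D,F}(q)\sub S_{D',F}(q)$ for $q\geq p'$, and $h^j_F(p')\leq h^j_F(p)$. Hence conditions (i) and (ii) for $p$ and $D'$ imply the same conditions for $p'$ and $D$.

(3) Let $x(j)$ be an $(\alpha,j)$-safe number. If $y(q)\notin S_{D,F}(q)$ for all $q\geq N$, then (i) and (ii) hold with $\gamma=\alpha$ and $p=j$ for every $j\geq N$. So $x(j)\notin F(j)$ for these $j$.
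\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $0<\gamma\leq\alpha$, and suppose that $D$ is $\delta$-adequate for $y$ for every $\delta<\gamma$. Then there is a function $g$ with the following property: if $\pi$ fits $g$, then every upper bound $D'$ of $D$ and $D^\pi$ is $\gamma$-adequate for $y$.
\end{lemma}
\begin{proof}
Let $g(p)$ be a $(\gamma[p],p)$-safe number for $y$ and $D$. Suppose that $\pi$ fits $g$ and that $D(q)\cup\{\pi\}\sub D'(q)$ for all $q\geq t$. By Lemma \ref{basic}(2), it is enough to find a $(\gamma,p)$-safe number for $y$ and $D'$ for each $p\geq t$. Fix such a $p$, and choose $p'\geq p$ such that $\pi$ has the constant value $y(p)$ on $[p',g(p')]$.

\begin{claim}
The number $a=g(p')$ is $(\gamma,p)$-safe for $y$ and $D'$.
\end{claim}

Let $F$ and $j$ satisfy (i) and (ii) for $\gamma$, $p$ and $D'$, and suppose towards a contradiction that $a\in F(j)$. Then $m=\min(F(j)\setminus p)$ exists and $p\leq m\leq a$. Since $\pi\in D'(p)$ and $j\leq p$, we have $\pi(m)\in S_{D',F}(p)$, and so $\pi(m)\neq y(p)$ by (i). Thus $m\notin[p',a]$, which means that $m<p'$. As $m\in F(j)$, we get
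\[
h^j_F(p')\leq h^j_F(m+1)<h^j_F(m)\leq h^j_F(p)\leq\gamma.
\]
By \eqref{fundamental}, $h^j_F(p')\leq\gamma[p']$. Moreover, $y(q)\notin S_{D,F}(q)$ for all $q\geq p'$, because $D(q)\sub D'(q)$ for these $q$. Since $a$ is $(\gamma[p'],p')$-safe for $y$ and $D$, it follows that $a\notin F(j)$. This contradiction proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evasion}]
By Proposition \ref{mindr}, we may assume that $\covM<\min\{\dom,\rea\}$. Let $\YY$ be the family of size $\covM$ given by Lemma \ref{width}(1) for the width $(q+1)^2$.

By recursion on $\gamma\leq\alpha$ we choose a list $D_\gamma$ which is $\gamma$-adequate for all $y\in\YY$ simultaneously. Any list can serve as $D_0$. For $\gamma>0$, let $D$ be an upper bound of the countably many lists $D_\delta$, $\delta<\gamma$. By Lemma \ref{basic}(2), Lemma \ref{step} applies to $D$ and each $y\in\YY$, and gives a function $g_y$. Since $|\YY|<\min\{\dom,\rea\}$, by Lemma \ref{fit}(1) a single $\pi$ fits all the functions $g_y$. Let $D_\gamma$ be an upper bound of $D$ and $D^\pi$.

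For $y\in\YY$, let $x_y$ be the function given by Lemma \ref{basic}(3) for $y$ and $D_\alpha$. If $F$ is an $\bS$-slalom, then some $y\in\YY$ evades $S_{D_\alpha,F}$, and then $x_y$ evades $F$. Hence $\dom(\bS)\leq|\YY|=\covM$.
\end{proof}

\section{$\unb(\bS)$ and $\nonM$.}

For small ranks the functions $\pi$ are not needed. One application of Lemma \ref{width} divides the rank by $\omega$, and this can be repeated finitely many times.

\begin{proposition}\label{lowrank}
If $1\leq k<\omega$ and all $\SSS_j$ have rank less than $\omega^k$, then $\unb(\bS)\geq\nonM$.
\end{proposition}
\begin{proof}
We argue by induction on $k$, for all sequences $\bS$ at once. The case $k=1$ is Lemma \ref{width}(2). Suppose that the families $\SSS_j$ have countdowns with values below $\omega^{k+1}$, and write
\[
h^j_s(p)=\omega\cdot\beta^j_s(p)+l^j_s(p),\qquad \beta^j_s(p)<\omega^k,\quad l^j_s(p)<\omega.
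\]
Choose $w(j,p)\in\omega$ greater than $l^j_s(p+1)$ for all $s\in\SSS_j$. For $s\in\SSS_j$, let $T(j,p,s)$ consist of the numbers $0,\dots,p$ and the first $w(j,p)$ elements of $s$ above $p$ (all of them, if there are fewer).

Let $\FF$ be a set of fewer than $\nonM$ many $\bS$-slaloms. By Lemma \ref{width}(2), there is $y\colon\omega\times\omega\to\omega$ which evades the slalom $(j,p)\mapsto T(j,p,F(j))$ for every $F\in\FF$. Call $s\in\SSS_j$ \emph{$j$-regular} if $y(j,p)\notin T(j,p,s)$ for all $p$. For each $F\in\FF$, the set $F(j)$ is $j$-regular for almost all $j$. Define
\[
a^j_0=0,\qquad a^j_{v+1}=\max\{y(j,a^j_v),\,a^j_v+1\},
\]
and for a $j$-regular $s$ put $s^{(j)}=\{v:a^j_{v+1}\in s\}$. Let $\SSS'_j$ consist of $\emptyset$ and all these sets $s^{(j)}$.

We check that $\SSS'_j$ has rank less than $\omega^k$. Let $s$ be $j$-regular. Then $a^j_{v+1}=y(j,a^j_v)$ for all $v$. If $v\in s^{(j)}$, then $a^j_{v+1}$ belongs to $s$ but is not among the first $w(j,a^j_v)$ elements of $s$ above $a^j_v$. So $h^j_s$ drops more than $l^j_s(a^j_v+1)$ times between $a^j_v+1$ and $a^j_{v+1}+1$, and therefore
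\[
\beta^j_s(a^j_{v+1}+1)<\beta^j_s(a^j_v+1).
\]
Choose one such $s$ for each nonempty member of $\SSS'_j$ and assign to that member the function $v\mapsto\beta^j_s(a^j_v+1)$. Assign the zero function to $\emptyset$. This is a countdown with values below $\omega^k$, and it takes only finitely many values at $0$.

For $F\in\FF$, let $F'(j)=F(j)^{(j)}$ if $F(j)$ is $j$-regular, and $F'(j)=\emptyset$ otherwise. By the inductive hypothesis, some $x'$ evades all the slaloms $F'$. Then the function $x(j)=a^j_{x'(j)+1}$ evades every $F\in\FF$.
\end{proof}

For arbitrary ranks we run the recursion of Section 3 with a fixed $y$. The lists must now come from a supply which is prepared before $y$ is chosen, and this is the source of the additional hypothesis. By $\mathrm{cf}([\lambda]^{\aleph_0})$ we mean the cofinality of $[\lambda]^{\aleph_0}$ under inclusion.

\begin{theorem}\label{dualevasion}
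Suppose that there is a cardinal $\lambda$ such that
\[
\max\{\unb,\smix\}\leq\lambda=\mathrm{cf}([\lambda]^{\aleph_0})<\nonM.
\]
Then $\unb(\bS)\geq\nonM$ for every sequence $\bS$ of compact families.
\end{theorem}
\begin{proof}
Let $\Phi$ be as in Lemma \ref{fit}(2). We build an increasing chain $(\DD_\eta)_{\eta<\omega_1}$ of sets of lists, each of size at most $\lambda$. Start with $\DD_0=\{D^\pi:\pi\in\Phi\}$ and take unions at limit stages. Given $\DD_\eta$, take a cofinal family of at most $\lambda$ countable subsets of $\DD_\eta$, and form $\DD_{\eta+1}$ by adding an upper bound for each of them. The union $\DD$ of the chain has size at most $\lambda$, and each of its countable subsets has an upper bound in $\DD$.

Let $\FF$ be a set of fewer than $\nonM$ many $\bS$-slaloms. By Lemma \ref{width}(2), there is $y$ which evades $S_{D,F}$ for all $D\in\DD$ and $F\in\FF$. By recursion on $\gamma\leq\alpha$ we find $D_\gamma\in\DD$ which is $\gamma$-adequate for $y$. The case $\gamma=0$ is trivial. For $\gamma>0$, take an upper bound $D\in\DD$ of the earlier lists, and let $g$ be given by Lemma \ref{step}. Choose $\pi\in\Phi$ which fits $g$, and let $D_\gamma\in\DD$ be an upper bound of $D$ and $D^\pi$. Finally, Lemma \ref{basic}(3) applied to $D_\alpha$ gives a function which evades every member of $\FF$.
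\end{proof}

\begin{corollary}\label{smallnon}
If $\smix<\nonM<\aleph_\omega$, then $\unb(\bS)\geq\nonM$ for every sequence $\bS$ of compact families.
\end{corollary}
\begin{proof}
If $\unb=\nonM$, use Proposition \ref{mindr}. Otherwise apply Theorem \ref{dualevasion} with $\lambda=\max\{\unb,\smix\}$, recalling that $\mathrm{cf}([\aleph_n]^{\aleph_0})=\aleph_n$ for $1\leq n<\omega$.
\end{proof}

\section{$\ros_\varphi$ and $\Delta_\varphi$ for compact properties.}

We begin with the topological description of compact properties. Functions are identified with their graphs.

\begin{proposition}\label{fsigma}
A property $\varphi$ is compact if and only if $\square_\varphi$ is contained in an $F_\sigma$ subset of $\PP(\omega\times\omega)$ which consists of finite-to-one partial functions.
\end{proposition}
\begin{proof}
If $\square_\varphi\sub\bigcup_iK_i$, where each $K_i$ is a compact set of finite-to-one partial functions, then the families $\SSS_n=\{\emptyset\}\cup\{f^{-1}(n):f\in K_0\cup\dots\cup K_n\}$ are as required. Conversely, given compact families $\SSS_n$ and finite sets $u_0,\dots,u_{N-1}$, consider the partial functions $f$ with $f^{-1}(n)=u_n$ for $n<N$ and $f^{-1}(n)\in\SSS_n$ for $n\geq N$. They form a closed set, and these countably many sets cover $\square_\varphi$.
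\end{proof}

Evading functions are turned into free sets by a greedy construction. For $x\in\baire$, let $A_x=\{a_k:k\in\omega\}$, where
\[
a_0=0\quad\text{and}\quad a_{k+1}=\max\{x(a_k),\,a_k+1\}.
\]

\begin{lemma}\label{greedy}
If $x$ evades $F$ and $\{0,\dots,j\}\sub F(j)$ for almost all $j$, then $a_{k+1}\notin F(a_k)$ for almost all $k$.
\end{lemma}
\begin{proof}
For almost all $k$ we have $x(a_k)\notin F(a_k)\supseteq\{0,\dots,a_k\}$, and then $a_{k+1}=x(a_k)$.
\end{proof}

\begin{proposition}\label{reduction}
Let the families $\SSS_n$ witness that $\varphi$ is compact, and put $\TT_j=[\omega]^{\leq2j+2}\vee\SSS_0\vee\dots\vee\SSS_j$. Then $\ros_\varphi\leq\dom(\bT)$ and $\Delta_\varphi\geq\unb(\bT)$.
\end{proposition}
\begin{proof}
For $f\in\square_\varphi$, let $E_f$ be the finite set of those $n$ with $f^{-1}(n)\notin\SSS_n$. Define a $\bT$-slalom by
\[
F_f(j)=\{0,\dots,j\}\cup f[\{0,\dots,j\}]\cup f^{-1}[\{0,\dots,j\}\setminus E_f].
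\]
Both inequalities follow once we show that $A_x$ is *-free for $f$ whenever $x$ evades $F_f$.

Suppose that $a,a'\in A_x$ and $f(a)=a'\notin E_f$. Then $a\neq a'$, so the larger of the two numbers is some $a_{k+1}$ and the smaller is at most $a_k$. In either case $a_{k+1}\in F_f(a_k)$. By Lemma \ref{greedy}, there are only finitely many such pairs $a,a'$. Hence $f[A_x]\cap A_x$ is finite.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmC}]
By Lemma \ref{ranks}, the families $\TT_j$ are compact. So $\ros_\varphi\leq\covM$ by Proposition \ref{reduction} and Theorem \ref{evasion}. If all $\SSS_n$ have rank less than $\omega^k$, where we may assume $k\geq1$, then so do all $\TT_j$. Therefore Proposition \ref{lowrank} and Corollary \ref{smallnon} give $\Delta_\varphi\geq\nonM$ in the two cases of Theorem \ref{thmC}.

The reverse inequalities are those of \cite[Section 3]{MZ}. The strictly increasing functions without fixed points form a perfect Polish space, and any given infinite set is *-free only for a meager set of them. So if $\square_\varphi$ contains this space, then $\ros_\varphi\geq\covM$ and $\Delta_\varphi\leq\nonM$.
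\end{proof}

The full dual of Theorem \ref{thmA} remains open.

\begin{question}
Does ZFC prove that $\Delta_\varphi=\nonM$ for every compact property $\varphi$ satisfied by all injective functions?
\end{question}

By Theorem \ref{thmC}, a counterexample with $\nonM<\aleph_\omega$ would require $\smix=\nonM$, and families whose ranks are not bounded below $\omega^\omega$.

\section{Matrices and operators.}

Scalars may be real or complex. Sets of matrices $M=(m_{i,k})_{i,k\in\omega}$ carry the topology of pointwise convergence.

\begin{theorem}\label{matrices}
Let $\KK$ be a $\sigma$-compact set of matrices such that every row and every column of each member of $\KK$ tends to $0$. Then there is $\AAA\sub[\omega]^\omega$ of size at most $\covM$ such that for every $M\in\KK$ and $\varepsilon>0$ some $A\in\AAA$ satisfies
\[
\sum_{i,k\in A,\ i\neq k}|m_{i,k}|<\varepsilon.
\]
\end{theorem}
\begin{proof}
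Write $\KK$ as the union of an increasing sequence of compact sets $\KK_j$. For $M\in\KK$ consider the finite sets
\[
G_M(j)=\{0,\dots,j\}\cup\Big\{k:\ |m_{i,k}|+|m_{k,i}|\geq\frac{2^{-j}}{j+1}\text{ for some }i\leq j\Big\}.
\]
Let $\SSS_j$ be the closure of $\{\emptyset\}\cup\{G_M(j):M\in\KK_j\}$ in $\PP(\omega)$. We claim that it consists of finite sets. Suppose that $G_{M_l}(j)\to Z$, where $M_l\in\KK_j$. Passing to a subsequence, we may assume that $M_l\to M\in\KK_j$. For each $k$, the condition $k\in G_M(j)$ is closed in $M$. Hence $Z\sub G_M(j)$, and $Z$ is finite.

Take a set of at most $\covM$ functions $x$ given by Theorem \ref{evasion} for $\bS$, and let $\AAA$ consist of the sets $A_x\setminus n$, $n\in\omega$. Let $M\in\KK$. Then $G_M$ agrees with an $\bS$-slalom almost everywhere, so one of our functions $x$ evades it. Let $A_x=\{a_k:k\in\omega\}$ as before. By Lemma \ref{greedy} and the inequality $a_k\geq k$, for almost all $k$ we have
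\[
\sum_{l\leq k}\big(|m_{a_l,a_{k+1}}|+|m_{a_{k+1},a_l}|\big)\leq(k+1)\frac{2^{-a_k}}{a_k+1}\leq2^{-k}.
\]
Therefore $A=A_x\setminus n$ is as required when $n$ is large enough.
\end{proof}

For matrices of zeros and ones we get a statement about large-scale topology. A relation on $\omega$ is \emph{locally finite} if all its horizontal and vertical sections are finite.

\begin{corollary}
Let $\mathcal E$ be an $F_\sigma$ family of locally finite relations on $\omega$, for instance an $F_\sigma$ locally finite coarse structure. Then there is $\AAA\sub[\omega]^\omega$ of size at most $\covM$ such that for every $E\in\mathcal E$ some $A\in\AAA$ contains no two distinct $E$-related points.
\end{corollary}

In Banach spaces, the required compactness comes from Tychonoff's theorem.

\begin{corollary}\label{bilinear}
Let $(u_n)$ and $(v_n)$ be weakly null sequences in Banach spaces $U$ and $V$. Then there is $\AAA\sub[\omega]^\omega$ of size at most $\covM$ such that for every bounded bilinear form $B$ on $U\times V$ and every $\varepsilon>0$ some $A\in\AAA$ satisfies $\sum_{i,k\in A,\ i\neq k}|B(u_i,v_k)|<\varepsilon$.
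\end{corollary}
\begin{proof}
The bilinear forms of norm at most $n$ form a compact set in the topology of pointwise convergence. Hence the matrices $(B(u_i,v_k))_{i,k}$ form a $\sigma$-compact set. Their rows and columns tend to $0$, because $B(u_i,\cdot)$ and $B(\cdot,v_k)$ are bounded functionals. Apply Theorem \ref{matrices}.
\end{proof}

For a lower bound on $\ros(X)$ the space must carry enough operators.

\begin{proposition}\label{lower}
Let $(e_n)$ be a normalized unconditional basis of $X$ such that $(e_{a_n})$ and $(e_{b_n})$ are equivalent whenever $a_0<b_0<a_1<b_1<\cdots$. Then $\ros(X)\geq\covM$.
\end{proposition}
\begin{proof}
Let $\AAA\sub[\omega]^\omega$ have size less than $\covM$. The increasing sequences $a_0<b_0<a_1<b_1<\cdots$ form a perfect Polish space. For each $A\in\AAA$, the set of sequences with $a_n,b_n\in A$ for some $n$ is open and dense. Choose a sequence in all of these sets. By unconditionality and the hypothesis, there is a bounded operator $T$ which maps $e_{a_n}$ to $e_{b_n}$ and vanishes on the other basis vectors. It has zero diagonal, and $\|P_ATP_A\|\geq1$ for every $A\in\AAA$. So $\AAA$ fails for $T$ and $\varepsilon=1/(2\|T\|)$.
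\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) We use two standard facts. First, a seminormalized unconditional basic sequence which is not weakly null has a subsequence equivalent to the basis of $\ell_1$. Second, if a subsequence of the coordinate functionals $(e_n^*)$ is equivalent to the basis of $\ell_1$, then the corresponding subsequence of $(e_n)$ is equivalent to the basis of $c_0$. Hence, under our hypothesis, $(e_n)$ is weakly null in $X$ and $(e_n^*)$ is weakly null in $X^*$.

Apply Corollary \ref{bilinear} to these two sequences. An operator $T$ gives the bounded bilinear form $(x^*,x)\mapsto x^*(Tx)$. If $T$ has zero diagonal, then
\[
\|P_ATP_A\|\leq\sup_n\|e_n^*\|\cdot\sum_{i,k\in A,\ i\neq k}|e_i^*(Te_k)|.
\]
It follows that $\ros(X)\leq\covM$.

(2) The number $\ros(X)$ does not change if the basis is replaced by an equivalent one. So the first two cases are the results of \cite{KM} quoted in the introduction. A subsymmetric basis is equivalent to all of its subsequences. Hence in the remaining case both part (1) and Proposition \ref{lower} apply.

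Finally, Tsirelson's space is reflexive and its basis $(t_n)$ is unconditional. A normalized block basis with the $n$-th block supported in $(p_n,p_{n+1}]$ is equivalent to $(t_{k_n})$ for any choice of $k_n\in(p_n,p_{n+1}]$ (see \cite[Chapter II]{CS}). This gives the hypothesis of Proposition \ref{lower}, so again both bounds apply.
\end{proof}

\section{Consistency results}

Two standard models show that compactness is essential in the results above. The values of the classical invariants in these models can be found in \cite[Section 11]{Blass}.

\begin{theorem}
In the following statements, $\varphi$ is any compact property satisfied by all strictly increasing functions.
\begin{enumerate}
\item In the Mathias model, $\ros_\varphi=\ros(\ell_2)=\aleph_1$, while $\ros_{\text{Fin-1}}=\ros(c_0)=\ros(\ell_1)=\aleph_2$.
\item In the random model, $\Delta_{\text{Fin-1}}=\aleph_1<\aleph_2=\Delta_\varphi$ and $\ros(c_0)<\ros(\ell_1)$.
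\end{enumerate}
\end{theorem}
\begin{proof}
(1) In this model $\covM=\aleph_1$ and $\unb=\dom=\rea=\aleph_2$. Apply Theorems \ref{thmA} and \ref{thmB}.

(2) In this model $\dom=\nonN=\aleph_1$ and $\nonM=\rea=\aleph_2$, which gives the second inequality. Choose the values $c(n)$ independently, with $c(n)=v$ having probability $2^{-v-1}$. Then $c$ mixes any given infinite set almost surely. Hence $\smix\leq\nonN=\aleph_1$. By \cite[Section 2]{MZ} we have $\unb\leq\Delta_{\text{Fin-1}}\leq\max\{\unb,\smix\}$, so $\Delta_{\text{Fin-1}}=\aleph_1$. By Theorem \ref{thmC}(2), $\Delta_\varphi=\aleph_2$.
\end{proof}

The basis of $c_0$ is weakly null, and so is the sequence of coordinate functionals of $\ell_1$. Part (1) therefore also shows that neither sequence in Corollary \ref{bilinear} can be allowed to be merely bounded.

\end{document}
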